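\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\comega}{\overline\Omega}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary smoothness and $M$-functions]{Necessary and sufficient smoothness for pseudodifferential $M$-functions of elliptic boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
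In dimension $n\ge3$, the pseudodifferential structure of the Dirichlet-to-Neumann operator is shown to be equivalent to smoothness of the boundary. For strongly elliptic second-order operators with complex coefficients, H\"ormander's inequality between conormal and tangential derivatives holds on a chord-arc domain if and only if the domain is $C^{1,1}$; a weighted version characterises $C^{1,\alpha}$. For $-\Delta+V$ on a Lipschitz domain, the $M$-function in Kre\u\i{}n's resolvent formula differs from its principal part by a term of order $-1-\alpha$ exactly when the domain is $C^{1,\alpha}$. If the Dirichlet-to-Neumann operator of $-\dv a\nabla$ is classical pseudodifferential for some smooth structure on a Lipschitz boundary, then the boundary is $C^\infty$. No flatness is assumed.
\end{abstract}

\maketitle

\section{Introduction.}

A Kre\u\i{}n resolvent formula reduces an elliptic boundary problem on a domain $\Omega\subset\R^n$ to an operator family $M(\lambda)$ over $\Sigma=\partial\Omega$, built from the Dirichlet-to-Neumann operator. When $\Sigma$ is smooth, $M(\lambda)$ is a pseudodifferential operator ($\psi$do) in elliptic cases, see Brown, Grubb and Wood \cite{BGW09}. Much work has gone into keeping this structure when $\Sigma$ is rough. Grubb \cite{G08} treated $C^{1,1}$ domains, and Abels, Grubb and Wood \cite{AGW14} a class containing the $C^{3/2+\varepsilon}$ domains. Hofmann, Mitrea and Taylor \cite{HMT15} developed a calculus modulo compact operators on Lipschitz surfaces with normal in VMO. A parallel line of work goes back to H\"ormander \cite{H18} and rests on the inequality
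\begin{equation}\label{1.1}
\Bigl|\int_\Sigma\bigl(|\partial_\nu u|^2-|\nabla_\Sigma u|^2\bigr)\,d\sigma\Bigr|\le C\int_\Omega|\nabla u|^2\,dx,\qquad \Delta u=0 .
\end{equation}
It expresses that the square of the Dirichlet-to-Neumann operator equals $-\Delta_\Sigma$ up to order one. It was used by Provenzano and Stubbe \cite{PS19}, and was proved for $C^{1,1}$ domains by Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP22}.

All these results give sufficient conditions. The question addressed here is how much smoothness is \emph{necessary}. We answer it for $n\ge3$, as follows.

Among chord-arc domains, \eqref{1.1} holds precisely for the $C^{1,1}$ domains. With the weight $\dist(x,\Sigma)^{\alpha-1}$ on the right, it holds precisely for the $C^{1,\alpha}$ domains, $0<\alpha\le1$. The same is true for general strongly elliptic second-order operators with smooth complex coefficients (Theorem \ref{T5.2}).

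For $-\Delta+V$ on a Lipschitz domain, the Dirichlet-to-Neumann operator differs from $(-\Delta_\Sigma)^{1/2}$ by an operator of order $1-\alpha$ if and only if $\Omega$ is $C^{1,\alpha}$. There is a corresponding statement for the $M$-function (Theorem \ref{T6.1} and Corollary \ref{C6.2}). Thus the class $C^{1,1}$ considered in \cite{G08} is exactly the class where the remainder gains a full derivative.

Finally, for operators $-\dv a\nabla$, no choice of coordinates on a Lipschitz boundary makes the Dirichlet-to-Neumann operator a classical $\psi$do, unless the boundary is $C^\infty$ (Theorem \ref{T6.3}).

These are free boundary theorems, and for complex coefficients there is no maximum principle to prove them with. Instead we test the left-hand side of \eqref{1.1} with dipoles placed outside $\comega$. The result turns out to be a Riesz potential of the \emph{linearised Ricci curvature} of the matrix measure $\nu\otimes\nu\,d\sigma$. If it vanishes, this measure is a symmetrised gradient, and positivity then forces $\Omega$ to be a half-space. The same linear fact, applied to a normalised blow-up sequence, gives the exact H\"older exponent, including the endpoint $\alpha=1$. The case $n=2$ is not treated.

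\section{Results for constant coefficients.}\label{S2}

Throughout the paper $n\ge3$. The products $x\cdot y$ and $\Psi:N=\sum\Psi_{ij}N_{ij}$, and the brackets $\ang{\cdot,\cdot}$, are bilinear.

Let $a$ be a complex symmetric $n\times n$ matrix with $\operatorname{Re}a>0$; then also $\operatorname{Re}a^{-1}>0$. Set
\[
Q(x)=a^{-1}x\cdot x,\qquad \Delta_a=\dv a\nabla,\qquad \Gamma_a=\tfrac1{2-n}\,Q^{1-n/2}.
\]
The energy tensor of a function $u$ is
\begin{equation}\label{2.1}
T_a(u)=2\,a\nabla u\otimes a\nabla u-(a\nabla u\cdot\nabla u)\,a;\qquad \dv T_a(u)=2(\Delta_au)\,a\nabla u .
\end{equation}
For $c\in\C^n$, write $\partial_c=c\cdot\nabla$ and
\[
\cT^a_c=T_a(\partial_c\Gamma_a).
\]
On $\R^n\setminus\{0\}$ this tensor is smooth, divergence free and homogeneous of degree $-2n$.

Let $\mathcal N$ be the space of symmetric matrix distributions $N$ on $\R^n$ such that
\begin{equation}\label{2.2}
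|\ang{N,\Psi}|\le C\sup_x\ \ang x^{n+1}\bigl(|\Psi(x)|+\ang x|\nabla\Psi(x)|\bigr),\qquad\Psi\in C_0^\infty,
\end{equation}
where $\ang x=(1+|x|^2)^{1/2}$. Since $2n>n+1$, such an $N$ extends by continuity to smooth $\Psi$ with $\partial^\beta\Psi=O(|x|^{-2n-|\beta|})$. Likewise its second derivatives act on smooth $f$ with $\partial^\beta f=O(|x|^{2-2n-|\beta|})$. If $N$ vanishes near $y$, the test functions may be singular at $y$.

We need a version, for complex $Q$, of the uniqueness theorem of M.~Riesz \cite{R38}. The use of an extra variable in the proof is familiar from the fractional Laplacian, cf.\ \cite{GSU20}.

\begin{lemma}\label{L2.1}
Let $N\in\mathcal N$ vanish in a nonempty open set $U$, and let $\mu$ be a linear combination of second derivatives of its entries. If $\ang{\mu,Q(\cdot-y)^{1-n}}=0$ for all $y\in U$, then $\mu=0$.
\end{lemma}

\begin{proof}
Put $F(y,t)=\ang{\mu,(Q(\cdot-y)+t)^{1-n}}$. For $y\in U$, this is holomorphic in $t$ in a neighborhood of $[0,\infty[\,$. Since
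\[
\Delta_aQ^{-s}=2s(2s+2-n)Q^{-s-1},
\]
with a nonzero constant when $s\ge n-1$, the derivative $\partial_t^jF(y,0)$ is a multiple of $\Delta_a^jF(y,0)=0$. Hence $F=0$ on $U\times[0,\infty[\,$. For fixed $t>0$, $F(\cdot,t)$ extends holomorphically to a strip $|\operatorname{Im}y|<c\sqrt t$, so it vanishes on all of $\R^n$.

The function $k=(Q+1)^{1-n}$ is integrable because $n\ge3$, and
\[
\int k\,dx=(\det a)^{1/2}\int(1+|x|^2)^{1-n}dx\ne0,
\]
by analytic continuation from real $a$. With $k_t=t^{-n/2}k(\cdot/\sqrt t)=t^{n/2-1}(Q+t)^{1-n}$, we have shown that $\ang{\mu,k_t*\eta}=0$ for $\eta\in C_0^\infty$. As $t\to0$, $k_t*\eta\to(\int k)\eta$ uniformly with all derivatives, and outside a large ball $\partial^\beta(k_t*\eta)=O(t^{n/2-1}|x|^{2-2n-|\beta|})$. By \eqref{2.2}, $\ang{\mu,\eta}=0$.
\end{proof}

Up to constant factors, the linearised curvature tensor of $N$ and its contractions are
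\begin{equation}\label{2.3}
\begin{gathered}
R_{ijkl}(N)=\partial_j\partial_kN_{il}+\partial_i\partial_lN_{jk}-\partial_i\partial_kN_{jl}-\partial_j\partial_lN_{ik},\\
(\Ric N)_{il}=\sum_{j,k}a_{jk}R_{ijkl}(N),\qquad \Sc N=a:\Ric N .
\end{gathered}
\end{equation}
Write $\sym\nabla X=\frac12(\partial_iX_j+\partial_jX_i)$. By Saint-Venant's theorem, $R(N)=0$ on $\R^n$ if and only if $N=\sym\nabla X$ for a vector distribution $X$.

\begin{theorem}\label{T2.2}
Let $N\in\mathcal N$ vanish in a nonempty open set $U$, and assume that
\[
\ang{N,\cT^a_c(\cdot-y)}=0\quad\text{for all }y\in U,\ c\in\C^n .
\]
Then $R(N)=0$ on $\R^n$.
\end{theorem}

\begin{proof}
Let $\Sc^t$ and $\Ric^t_c$ be the formal transposes of $N\mapsto\Sc N$ and $N\mapsto(\Ric N)c\cdot c$. Choose $c_1,\dots,c_n\in\C^n$ with $a=\sum c_j\otimes c_j$. We claim that for $x\ne0$,
\begin{align}
\sum_j\cT^a_{c_j}&=-\frac{n-2}{4(n-1)}\Sc^t(Q^{1-n}),\label{2.4}\\
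\cT^a_c&=\frac{\Ric_c^t(Q^{1-n})}{2(n^2-1)}-\frac{n\Sc^t(\partial_c^2Q^{2-n})}{16(n^2-1)(n-2)}\qquad\text{if }Q(c)=0.\label{2.5}
\end{align}
These are identities between rational functions, covariant under complex linear changes of variables. So it is enough to take $a=I$, where
\[
\Sc^tf=2(\Delta f\,I-\nabla^2f),\qquad
\Ric^t_cf=\Delta f\,c\otimes c+\partial_c^2f\,I-c\otimes\nabla\partial_cf-\nabla\partial_cf\otimes c .
\]
With $r=|x|$ and $\Gamma=\Gamma_I$ one has $\nabla\Gamma=r^{-n}x$, and
\begin{equation}\label{2.6}
T_I(\Gamma)=2r^{-2n}x\otimes x-r^{2-2n}I=-\frac{\Sc^t(r^{4-2n})}{4(n-1)(n-2)} .
\end{equation}
Since $\Gamma$ is harmonic, $\sum_jT_I(\partial_j\Gamma)=\frac12\Delta T_I(\Gamma)$. Together with $\Delta r^{4-2n}=2(n-2)^2r^{2-2n}$, this gives \eqref{2.4}.

Now let $c\cdot c=0$ and $\ell=c\cdot x$. In terms of the four tensors
\[
r^{-2n}c\otimes c,\quad \ell r^{-2n-2}(c\otimes x+x\otimes c),\quad \ell^2r^{-2n-4}x\otimes x,\quad \ell^2r^{-2n-2}I,
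\]
differentiation gives the coefficients
\begin{align*}
T_I(\partial_c\Gamma)&:\quad(2,\ -2n,\ 2n^2,\ -n(n-2)),\\
\partial_c^2T_I(\Gamma)&:\quad(4,\ -8n,\ 8n(n+1),\ -4n(n-1)),\\
\Ric_c^t(r^{2-2n})&:\quad(2n-2)\,(n+2,\ -2n,\ 0,\ 2n).
\end{align*}
The first row equals $\frac n{4(n+1)}$ times the second plus $\frac1{2(n^2-1)}$ times the third. In view of \eqref{2.6}, this is \eqref{2.5}.

By \eqref{2.4} and Lemma \ref{L2.1}, $\Sc N=0$. Then \eqref{2.5} and the lemma give $(\Ric N)c\cdot c=0$ whenever $Q(c)=0$. So $\Ric N$ is a scalar distribution times $a^{-1}$, and since $\Sc N=0$, it vanishes. By \eqref{2.3}, $\Ric N-\Delta_aN$ is a symmetrised gradient. Therefore $\Delta_aR(N)=R(\Ric N)=0$. Thus $R(N)$ is real analytic on $\R^n$, and it vanishes in $U$.
\end{proof}

That only symmetrised gradients escape detection is the expected conclusion in the linearised anisotropic Calder\'on problem, cf.\ Sylvester \cite{Sy93}. For positive $N$ it is very restrictive:

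\begin{proposition}\label{P2.3}
Let $\Omega\ne\R^n$ be open and connected, contain arbitrarily large balls, and have a boundary $\Sigma$ of Lebesgue measure zero. Let $N$ be a real, positive semidefinite matrix measure with support $\Sigma$ and $R(N)=0$. Then $\Omega$ is a half-space. If $e$ is its exterior normal, $N$ is $e\otimes e$ times a positive measure.
\end{proposition}

\begin{proof}
Write $N=\sym\nabla X$ with $X$ real. On each component of $\R^n\setminus\Sigma$ we have $X=b+Wx$ with $W$ skew-symmetric. Subtracting such a field, we arrange that $X=0$ in $\Omega$. The mollifications $X_\varepsilon$ have $\sym\nabla X_\varepsilon\ge0$, so
\[
(X_\varepsilon(x)-X_\varepsilon(y))\cdot(x-y)\ge0\quad\text{for all }x,y .
\]
Letting $y$ run through the vertices of a large simplex, chosen outside $\Sigma$, we see that the $X_\varepsilon$ are locally bounded, uniformly in small $\varepsilon$. So $X$ is a function, determined by its values outside $\Sigma$. Moreover,
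\begin{equation}\label{2.7}
X(x)\cdot(x-y)\ge0\qquad\text{for }x\notin\Sigma,\ y\in\Omega .
\end{equation}
By \eqref{2.7}, $X=0$ a.e.\ in the convex hull of $\Omega$. This open set therefore does not meet $\Sigma=\operatorname{supp}N$, so $\Omega$ is convex.

Let $H'$ be the open half-space beyond a supporting hyperplane with exterior normal $e$, and write $X=b+Wx$ on $H'$. Then \eqref{2.7} reads $(b+Wy)\cdot x\ge b\cdot y$ for $x\in H'$. Hence $b+Wy$ is a multiple of $e$ for all $y\in\Omega$. A skew-symmetric matrix of rank $\le1$ is zero, so $X=\theta e$ on $H'$ with a constant $\theta$.

Two such half-spaces with nonparallel normals overlap, so $X$ vanishes on both. If there were such a pair, $X$ would vanish on all the half-spaces, hence a.e., which is impossible. Thus $\Omega$ is a half-space or a slab, and a slab does not contain large balls. Finally, $X$ jumps by $\theta e$ across $\Sigma$, which gives the form of $N$.
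\end{proof}

\section{The Rellich defect for second-order operators.}\label{S3}

Let $\Omega\subset\R^n$ be a bounded domain with boundary $\Sigma$ and exterior $\Omega^+=\R^n\setminus\comega$. Denote by $\sigma$ the $(n-1)$-dimensional Hausdorff measure on $\Sigma$, and set $\delta(x)=\dist(x,\Sigma)$. We assume that $\Omega$ is a \emph{chord-arc domain}. This means that, with a constant $C$, for $x\in\Sigma$ and $0<r<\operatorname{diam}\Omega$:
\begin{enumerate}
\item $C^{-1}r^{n-1}\le\sigma(B(x,r))\le Cr^{n-1}$ (Ahlfors regularity);
\item both $\Omega\cap B(x,r)$ and $\Omega^+\cap B(x,r)$ contain a ball of radius $r/C$ (corkscrew condition);
\item any $p,p'\in\Omega$ are joined by a chain of overlapping balls in $\Omega$, with radii comparable to their distance to $\Sigma$, whose number is bounded in terms of $|p-p'|/\min\{\delta(p),\delta(p')\}$ (Harnack chain condition).
\end{enumerate}
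Bounded Lipschitz domains are of this type. A chord-arc domain has finite perimeter, and $\sigma$-almost every point belongs to the reduced boundary. At such a point the blow-ups of $\Omega$ converge in $L_{1,\mathrm{loc}}$ to a half-space with exterior normal $\nu$, and one has $\nabla\chi_\Omega=-\nu\sigma$; see \cite{M12,HMT10}.

Consider the operator
\[
A=-\dv a(x)\nabla+b(x)\cdot\nabla+a_0(x)
\]
with complex $C^\infty$ coefficients on $\R^n$, bounded with all derivatives. Here $a$ is symmetric and $\operatorname{Re}a\ge c_0I$, $c_0>0$. We assume that $A$ is coercive on $H^1(\R^n)$. This can always be achieved by adding a constant. For $-\dv a\nabla$ it is achieved by adding a nonnegative potential that vanishes near $\comega$, so these operators are included as they stand. By a \emph{null-solution} we mean a $C^\infty$ solution of $Au=0$ in a neighborhood of $\comega$.

The conormal derivative is $\nu_Au=\nu\cdot a\nabla u$. The form
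\[
q(\xi,\eta)=(a\nu\cdot\nu)(a\xi\cdot\eta)-(a\nu\cdot\xi)(a\nu\cdot\eta)
\]
depends only on the tangential parts of $\xi$ and $\eta$. For smooth $\Sigma$, the principal symbol of the Dirichlet-to-Neumann operator $u|_\Sigma\mapsto\nu_Au$ is $q(\xi,\xi)^{1/2}$. We call
\begin{equation}\label{3.1}
h(u)=\int_\Sigma\bigl((\nu_Au)^2-q(\nabla_\Sigma u,\nabla_\Sigma u)\bigr)d\sigma=\int_\Sigma T_{a(x)}(u):\nu\otimes\nu\,d\sigma
\end{equation}
the \emph{Rellich defect} of $u$. For $A=-\Delta$ and real $u$, it is the integral on the left in \eqref{1.1}. The easy half of our results is H\"ormander's argument:

\begin{proposition}\label{P3.1}
If $\Omega$ is $C^{1,\alpha}$, $0<\alpha\le1$, then all null-solutions satisfy
\begin{equation}\label{3.2}
|h(u)|\le C\int_\Omega\delta^{\alpha-1}\bigl(|\nabla u|^2+|u|^2\bigr)dx .
\end{equation}
\end{proposition}

\begin{proof}
The Whitney extension $X$ of $\nu$ is continuous on $\comega$, with $|\nabla X|\le C\delta^{\alpha-1}$. By the divergence theorem,
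\begin{equation}\label{3.3}
h(u)=\int_\Omega\bigl(T_a(u):\nabla X+X\cdot\dv T_a(u)\bigr)dx .
\end{equation}
By \eqref{2.1} and the equation, $\dv T_a(u)=O(|\nabla u|^2+|u|^2)$.
\end{proof}

For the converse, one family of null-solutions will suffice. Let $E(x,y)$ be the kernel of $A^{-1}$ on $\R^n$. For $y\in\Omega^+$ with $\delta(y)\le1$ and for $|c|\le1$, define the \emph{dipole}
\[
u_{y,c}(x)=c\cdot\nabla_yE(x,y).
\]
Locally, $A^{-1}$ is a classical $\psi$do of order $-2$. Hence, for $x\in\comega$,
\begin{equation}\label{3.4}
\begin{gathered}
u_{y,c}(x)=k(y)\,\partial_c\Gamma_{a(y)}(x-y)+O(|x-y|^{2-n}),\\
\nabla u_{y,c}(x)=k(y)\,\nabla\partial_c\Gamma_{a(y)}(x-y)+O(|x-y|^{1-n}),
\end{gathered}
\end{equation}
where $k(y)$ is a nonzero constant times $(\det a(y))^{-1/2}$. Ahlfors regularity gives $\int_{B(x,R)}\delta^{\alpha-1}\le CR^{n-1+\alpha}$ for $x\in\Sigma$, $R\le C$. Summing over dyadic shells we find, with $d=\delta(y)$ and $u=u_{y,c}$,
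\begin{equation}\label{3.5}
\begin{gathered}
\int_\Sigma|u|^2d\sigma\le Cd^{1-n},\qquad\int_\Sigma|\nabla u|^2d\sigma\le Cd^{-n-1},\\
\int_\Omega\delta^{\alpha-1}(|\nabla u|^2+|u|^2)\,dx\le Cd^{\alpha-n-1}.
\end{gathered}
\end{equation}

Let $\omega$ be a nondecreasing function with $\omega(d)\to0$ for $d\to0$. The basic hypothesis in the next two sections is
\begin{equation}\label{3.6}
|h(u_{y,c})|\le\omega(d)\,d^{-n-1}\qquad\text{for }y\in\Omega^+,\ d=\delta(y)\le1,\ |c|\le1 .
\end{equation}
For $x_0\in\Sigma$ and $r>0$, let $N_{x_0,r}$ denote the measure $\nu\otimes\nu\,\sigma$ formed for the domain $\Omega_{x_0,r}=(\Omega-x_0)/r$.

\begin{lemma}\label{L3.2}
Assume \eqref{3.6}, and let $L\ge1$. If $r\le1/L$, $|y|\le L$ and $\dist(y,\Omega_{x_0,r})\ge1/L$, then for $|c|\le1$,
\[
|\ang{N_{x_0,r},\cT_c^{a(x_0)}(\cdot-y)}|\le C_L\bigl(\omega(Lr)+r\bigr).
\]
\end{lemma}

\begin{proof}
Let $y'=x_0+ry$. For $x\in\Sigma$, both $a(x)$ and $a(y')$ differ from $a(x_0)$ by at most $C_L|x-y'|$. By \eqref{3.4},
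\[
T_{a(x)}(u_{y',c})=k(y')^2\,\cT_c^{a(x_0)}(x-y')+O(|x-y'|^{1-2n}).
\]
The integral of the error over $\Sigma$ is $O(r^{-n})$. Insert this in \eqref{3.1}, multiply by $r^{n+1}$ and change variables.
\end{proof}

\section{Flatness at small scales.}\label{S4}

For $x\in\Sigma$, $r>0$ and a unit vector $e$, let $\beta_e(x,r)$ be the least $t\in[0,1]$ such that
\[
\{z\in B(x,r)\mid(z-x)\cdot e<-tr\}\subset\Omega,\quad\{z\in B(x,r)\mid(z-x)\cdot e>tr\}\subset\Omega^+ .
\]
Directly from the definition,
\begin{equation}\label{4.1}
\begin{gathered}
|\beta_e(x,r)-\beta_{e'}(x,r)|\le|e-e'|\le2\bigl(\beta_e(x,r)+\beta_{e'}(x,r)\bigr),\\
\beta_e(z,r)\le4\beta_e(x,2r)\quad\text{for }z\in\Sigma\cap B(x,r).
\end{gathered}
\end{equation}
(For the second inequality, look at the points on the ray from $x$ in the direction $e'-e$.) We also use the oriented and the unoriented excess,
\[
\cE_e(x,r)=r^{1-n}\!\int_{B(x,r)}|\nu-e|^2d\sigma,\qquad
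\cU_e(x,r)=r^{1-n}\!\int_{B(x,r)}\bigl(1-(\nu\cdot e)^2\bigr)d\sigma .
\]
All three quantities are bounded, and invariant under rescaling.

\begin{proposition}\label{P4.1}
Assume \eqref{3.6}. Then $\min_e\bigl(\beta_e(x,r)+\cU_e(x,r)\bigr)\to0$ for $r\to0$, uniformly in $x\in\Sigma$.
\end{proposition}

\begin{proof}
Take any $x_j\in\Sigma$ and $r_j\to0$. Let $\Omega_j=\Omega_{x_j,r_j}$, with boundary $\Sigma_j$ and exterior $\Omega_j^+$. After passing to a subsequence, we have:
\begin{itemize}
\item $a(x_j)\to a$, and $\Sigma_j\to\Sigma_\infty$ locally in Hausdorff distance;
\item $N_{x_j,r_j}\to N$ weakly as measures;
\item $\R^n\setminus\Sigma_\infty$ is the union of two disjoint open sets $\Omega_\infty$ and $\Omega_\infty^+$, whose compact subsets lie in $\Omega_j$ resp.\ $\Omega_j^+$ for large $j$.
\end{itemize}
The corkscrew condition passes to the limit at all scales. So $\Sigma_\infty$ is the boundary of both open sets, and $\Omega_\infty$ contains arbitrarily large balls. Harnack chains pass to the limit as well, so $\Omega_\infty$ is connected. The measure $\tr N$ is the limit of the surface measures. It is therefore Ahlfors regular with support $\Sigma_\infty$. In particular, $\Sigma_\infty$ has Lebesgue measure zero, and $N\in\mathcal N$.

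By Lemma \ref{L3.2}, $\ang{N,\cT^a_c(\cdot-y)}=0$ for all $y\in\Omega_\infty^+$ and all $c$; the tails of the integrals are uniformly small by Ahlfors regularity. Theorem \ref{T2.2} and Proposition \ref{P2.3} show that $\Omega_\infty=\{x\cdot e<0\}$ for some $e$, and that $\tr N-Ne\cdot e=0$. Hence $\beta_e(x_j,r_j)\to0$ and $\cU_e(x_j,r_j)\to0$ along the subsequence. This proves the assertion.
\end{proof}

The measure $\nu\otimes\nu\,\sigma$ does not see the sign of $\nu$. A stopping time argument recovers it.

\begin{lemma}\label{L4.2}
Assume \eqref{3.6}. There are $\eta,r_0>0$ such that $r\le r_0$ and $\beta_e(x,2r)\le\eta$ imply
\[
\cE_e(x,r)\le C\,\cU_e(x,2r).
\]
\end{lemma}

\begin{proof}
Given a small $\eta$, choose $r_0$ so that for $z\in\Sigma$ and $\rho\le r_0$ there is a unit vector $e(z,\rho)$ for which $\beta+\cU\le\eta$ on $B(z,\rho)$. Where $\nu\cdot e>0$ we have $|\nu-e|^2\le2(1-(\nu\cdot e)^2)$. So it suffices to estimate the measure of the set $F$ of reduced boundary points $z\in B(x,r)$ with $\nu(z)\cdot e\le0$.

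Let $z\in F$. By \eqref{4.1},
\[
|e(z,r)-e|\le C\eta,\qquad|e(z,\rho)-e(z,\rho/2)|\le C\eta .
\]
Since the blow-up at $z$ is a half-space, $\limsup_{\rho\to0}|e(z,\rho)-\nu(z)|\le C\eta$. For small $\eta$ there is consequently a $\rho=2^{-m}r$ such that $e'=e(z,\rho)$ satisfies $\frac14\le e'\cdot e\le\frac34$. For every unit vector $\nu$,
\[
\bigl(1-(\nu\cdot e)^2\bigr)+\bigl(1-(\nu\cdot e')^2\bigr)\ge1-|e\cdot e'|\ge\tfrac14 .
\]
Hence $\cU_e(z,\rho)\ge\frac14\rho^{1-n}\sigma(B(z,\rho))-\eta\ge c>0$. Apply Vitali's covering lemma to these balls, which lie in $B(x,2r)$. With Ahlfors regularity it gives $\sigma(F)\le Cr^{n-1}\cU_e(x,2r)$.
\end{proof}

Set
\[
\Theta(x,r)=\min_e\bigl(\beta_e(x,r)+\cE_e(x,r)\bigr),\qquad\Theta^*(r)=\sup_{x\in\Sigma,\ \rho\le r}\Theta(x,\rho).
\]
Combining the proposition and the lemma, we have shown:

\begin{theorem}\label{T4.3}
Under \eqref{3.6}, $\Theta^*(r)\to0$ for $r\to0$. In particular, $\Omega$ is Reifenberg flat with vanishing constant, and $\nu\in\operatorname{VMO}(\sigma)$.
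\end{theorem}

\section{H\"older regularity of the normal.}\label{S5}

The rate of decay is obtained by a second blow-up. It is arranged in the manner of Simon's proof of the Schauder estimates \cite{Si97}, and it uses Theorem \ref{T2.2} once more.

\begin{theorem}\label{T5.1}
If \eqref{3.6} holds with $\omega(d)=Cd^\alpha$, $0<\alpha\le1$, then $\Omega$ is $C^{1,\alpha}$.
\end{theorem}

\begin{proof}
The main point is the estimate
\begin{equation}\label{5.1}
\Theta^*(r)\le Cr^\alpha .
\end{equation}
Suppose that it fails.

$1^\circ$ \emph{Choice of scales.} As $\Theta^*$ is bounded, there are $r_j\to0$ such that $\Theta^*(r_j)r_j^{-\alpha}\to\infty$ and
\[
\Theta^*(r)\le2\Theta^*(r_j)(r/r_j)^\alpha\quad\text{for }r\ge r_j .
\]
Choose $x_j\in\Sigma$ and $\rho_j\le r_j$ with $\varepsilon_j=\Theta(x_j,\rho_j)\ge\frac12\Theta^*(r_j)$. Then $\rho_j^\alpha=o(\varepsilon_j)$, and $\varepsilon_j\to0$ by Theorem \ref{T4.3}.

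Let $\Omega_j$ be $\Omega_{x_j,\rho_j}$, rotated so that the minimum in $\Theta(x_j,\rho_j)$ is attained at $e=e_n$. The correspondingly rotated matrices $a_j$, obtained from $a(x_j)$, may be assumed to converge to some $a$. From now on $\beta$, $\cE$, $\cU$, $\Theta$ refer to $\Omega_j$, with boundary $\Sigma_j$ and surface measure $\sigma_j$. Thus
\begin{equation}\label{5.2}
\Theta(0,1)=\varepsilon_j,\qquad\Theta(z,r)\le4\varepsilon_j\max\{1,r\}^\alpha\quad\text{for }z\in\Sigma_j,\ r>0 .
\end{equation}
By \eqref{4.1}, minimising directions at $(z,r)$ and $(z,2r)$ differ by at most $C\varepsilon_j\max\{1,r\}^\alpha$. Summing over dyadic scales, upwards resp.\ downwards, we get
\begin{align}
\beta_e(0,R)+\cE_e(0,R)&\le C\varepsilon_jR^\alpha&&\text{for }R\ge1,\label{5.3}\\
\beta_e(z,t)&\le C\varepsilon_j\log(2/t)&&\text{for }z\in\Sigma_j\cap B(0,2),\ t\le1 .\label{5.4}
\end{align}
In the estimate of $\cE_e$ it is used that $|e-e'|^2\le2|e-e'|$.

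$2^\circ$ \emph{Linearisation.} Let $H=\{x_n<0\}$, and let $N_j$ and $N_H$ be the measures $\nu\otimes\nu\,\sigma$ for $\Omega_j$ and $H$. For unit vectors $\nu$ we have $\nu\otimes\nu=L(\nu)+Z(\nu)$, where
\[
L(p)=p\otimes e+e\otimes p-p_n\,e\otimes e,\qquad Z(\nu)=(\nu-e)\otimes(\nu-e)-(1-\nu_n)\,e\otimes e .
\]
Here $L$ is linear, $|Z(\nu)|\le C|\nu-e|^2$, and $Z_{kl}(\nu)=\nu_k\nu_l$ for $k,l<n$. With $w_j=(\chi_{\Omega_j}-\chi_H)/\varepsilon_j$, the formula $\nabla\chi_\Omega=-\nu\sigma$ gives
\[
\widetilde N_j:=(N_j-N_H)/\varepsilon_j=-L(\nabla w_j)+Z(\nu)\sigma_j/\varepsilon_j .
\]
By \eqref{5.3}, for $R\ge1$,
\[
\int_{B(0,R)}|w_j|\,dx\le CR^{n+\alpha},\qquad\int_{B(0,R)}|Z(\nu)|\,d\sigma_j/\varepsilon_j\le CR^{n-1+\alpha}.
\]
Since $\alpha\le1$, the $\widetilde N_j$ satisfy \eqref{2.2} with a common constant.

In $B(0,R)$, $w_j$ is supported where $|x_n|\le C\varepsilon_jR^{1+\alpha}$. So the functions $g_j(x')=\int_{-1}^1w_j(x',x_n)\,dx_n$ are locally uniformly bounded. For a subsequence, $g_j\to g$ weak$^*$ in $L_{\infty,\mathrm{loc}}(\R^{n-1})$, and
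\[
w_j\to g(x')\delta_0(x_n),\qquad Z(\nu)\sigma_j/\varepsilon_j\to m(x')\delta_0(x_n).
\]
Here $\delta_0$ is the Dirac measure and $m$ is a matrix measure. Thus $\widetilde N_j\to\widetilde N\in\mathcal N$, where for $k,l<n$,
\begin{equation}\label{5.5}
\widetilde N_{kl}=m_{kl}\delta_0,\qquad\widetilde N_{kn}=(m_{kn}-\partial_kg)\delta_0,\qquad\widetilde N_{nn}=m_{nn}\delta_0-g\delta_0' .
\end{equation}

$3^\circ$ \emph{The limit is trivial.} Let $y\in U=B(3e,1)$. The tensor $\cT^{a_j}_c(\cdot-y)$ is divergence free in $H$ and decays like $|x|^{-2n}$. By the divergence theorem its pairing with $N_H$ is zero. Lemma \ref{L3.2} then gives
\[
\ang{\widetilde N_j,\cT_c^{a_j}(\cdot-y)}=O(\rho_j^\alpha/\varepsilon_j)\to0 .
\]
By the uniform bound \eqref{2.2} we can pass to the limit, and Theorem \ref{T2.2} shows that $R(\widetilde N)=0$. In particular, for $k,l<n$,
\begin{equation}\label{5.6}
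\partial_n^2\widetilde N_{kl}+\partial_k\partial_l\widetilde N_{nn}-\partial_n\partial_k\widetilde N_{ln}-\partial_n\partial_l\widetilde N_{kn}=0 .
\end{equation}
The coefficient of $\delta_0''$ in \eqref{5.6} is $m_{kl}$, so $m_{kl}=0$. Taking the trace over $k=l<n$, we get $\cU_e(0,R)=o(\varepsilon_j)$ for every $R$. Lemma \ref{L4.2} improves this to
\begin{equation}\label{5.7}
\cE_e(0,R)=o(\varepsilon_j)\quad\text{for every }R .
\end{equation}
Hence $m=0$. Now \eqref{5.5} and \eqref{5.6} give $\partial_k\partial_lg=0$, so $g$ is affine.

$4^\circ$ \emph{Contradiction.} Fix $t\in\,]0,1]$ and let $z=(z',z_n)\in\Sigma_j\cap B(0,2)$. For large $j$ and $|x'-z'|<t/2$, the part of the segment $\{x'\}\times[-1,1]$ where $w_j$ can be nonzero lies in $B(z,t)$, by \eqref{5.3}. So \eqref{5.4} gives
\[
|g_j(x')-z_n/\varepsilon_j|\le Ct\log(2/t).
\]
Average this over the disc $|x'-z'|<t/2$. The averages of $g_j$ converge to $g(z')$, uniformly for $|z'|\le2$. Since $t$ is arbitrary,
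\[
\sup_{z\in\Sigma_j\cap B(0,2)}|z_n-\varepsilon_jg(z')|=o(\varepsilon_j).
\]
Taking $z=0$, we see that $g(0)=0$. Let $e^j$ be the unit vector in the direction $(-\varepsilon_j\nabla g,1)$. In $B(0,1)$, the set $\Sigma_j$ lies within $o(\varepsilon_j)$ of the hyperplane orthogonal to $e^j$. The two remaining caps are connected, and by \eqref{5.3} the lower one meets $\Omega_j$ and the upper one meets its exterior. Thus $\beta_{e^j}(0,1)=o(\varepsilon_j)$. By \eqref{5.7},
\[
\cE_{e^j}(0,1)\le2\cE_e(0,1)+C\varepsilon_j^2=o(\varepsilon_j).
\]
This contradicts $\Theta(0,1)=\varepsilon_j$, and \eqref{5.1} is proved.

$5^\circ$ \emph{Conclusion.} We return to $\Omega$; this step is standard, cf.\ \cite{DKT01}. By \eqref{5.1} and \eqref{4.1}, the minimising directions at $(x,r)$ converge for $r\to0$ to a vector $e(x)$ with
\[
\beta_{e(x)}(x,r)\le Cr^\alpha,\qquad|e(x)-e(x')|\le C|x-x'|^\alpha\quad(x,x'\in\Sigma).
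\]
For $x,x'\in\Sigma$ near a given $x_0$, it follows that $|(x-x')\cdot e(x_0)|\le\frac12|x-x'|$. Every line parallel to $e(x_0)$ and close to $x_0$ passes from $\Omega$ to $\Omega^+$ near $x_0$. So $\Omega$ is locally the region below a Lipschitz graph. The graph is differentiable at every point $x$, with normal $e(x)$, and hence it is $C^{1,\alpha}$.
\end{proof}

Proposition \ref{P3.1}, the estimates \eqref{3.5}, and Theorems \ref{T4.3} and \ref{T5.1} together give the main result.

\begin{theorem}\label{T5.2}
Let $\Omega$ be a bounded chord-arc domain in $\R^n$, $n\ge3$, and let $A$ be a strongly elliptic operator with complex coefficients as in Section {\rm\ref{S3}}.

$1^\circ$ Let $0<\alpha\le1$. The inequality
\[
\Bigl|\int_\Sigma\bigl((\nu_Au)^2-q(\nabla_\Sigma u,\nabla_\Sigma u)\bigr)d\sigma\Bigr|\le C\int_\Omega\delta^{\alpha-1}\bigl(|\nabla u|^2+|u|^2\bigr)dx
\]
holds for all null-solutions, with some $C$, if and only if $\Omega$ is $C^{1,\alpha}$. In particular, \eqref{1.1} holds for all functions harmonic near $\comega$ if and only if $\Omega$ is $C^{1,1}$.

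$2^\circ$ Suppose that for every $\varepsilon>0$ there is a $C_\varepsilon$ such that all null-solutions satisfy
\[
|h(u)|\le\varepsilon\int_\Sigma|\nabla u|^2d\sigma+C_\varepsilon\int_\Omega\bigl(|\nabla u|^2+|u|^2\bigr)dx .
\]
Then $\Omega$ is Reifenberg flat with vanishing constant, and $\nu\in\operatorname{VMO}(\sigma)$.
\end{theorem}

For \eqref{1.1}, note that the inequality for real $u$ gives \eqref{3.2} for complex $u$ by polarisation, and that \eqref{3.3} has no lower-order terms when $A=-\Delta$.

Regularity of $\Sigma$ has earlier been deduced from other boundary operators. Alt and Caffarelli \cite{AC81}, Jerison \cite{J90}, and Kenig and Toro \cite{KT03} derive it from regularity of the Poisson kernel of the Laplacian. There one has to assume that $\Sigma$ is flat or Lipschitz, since for $n\ge4$ there are singular cones with constant Poisson kernel. Hofmann, Mitrea and Taylor \cite{HMT10} obtain $\nu\in\operatorname{VMO}$ from compactness of the double layer potential together with the commutators of $\nu$ with the Riesz transforms. D.~Mitrea, M.~Mitrea and Verdera \cite{MMV16} characterise $C^{1,\alpha}$, $\alpha<1$, by H\"older continuity of the Riesz transforms of the function $1$; see also \cite{MMMM26}. Theorem \ref{T5.2} concerns the Cauchy data of solutions instead. It requires no flatness in any dimension, allows nonselfadjoint principal parts, and includes $\alpha=1$.

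\section{Interpretation for $M$-functions.}\label{S6}

In this section $\Omega$ is a bounded Lipschitz domain, and $\|\cdot\|_s$ is the norm in $H^s=H^s(\Sigma)$, $|s|\le1$. Let $\Lambda$ be the Dirichlet-to-Neumann operator for $-\Delta$, defined with the exterior normal. We use the following facts from Jerison and Kenig \cite{JK81,JK95} and Verchota \cite{V84}.
\begin{itemize}
\item $\Lambda$ is selfadjoint and nonnegative in $H^0$, with domain $H^1$.
\item Harmonic extension is bounded from $H^s$ to $H^{s+1/2}(\Omega)$ for $0\le s\le1$.
\item For data in $H^1$, the gradient of the harmonic extension has its nontangential maximal function in $L_2(\Sigma)$, and has nontangential limits a.e.
\end{itemize}
Let $S=(-\Delta_\Sigma)^{1/2}$, where $-\Delta_\Sigma$ is defined from the form $\int_\Sigma|\nabla_\Sigma f|^2d\sigma$ on $H^1$. Then $S$ has domain $H^1$ too, and by interpolation $\Lambda^s$ and $S^s$ have domain $H^s$ for $0\le s\le1$.

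Let $V\in L_\infty(\Omega)$ be complex, and let $A_\gamma$ be the Dirichlet realisation of $-\Delta+V$. For $\lambda\in\varrho(A_\gamma)$, denote by $K^\lambda_\gamma$ and $\Lambda(\lambda)$ the Poisson operator and the Dirichlet-to-Neumann operator for $-\Delta+V-\lambda$. If $u$ and $v$ are the harmonic extensions of $f$ and $g$, then
\[
K^\lambda_\gamma f=u-(A_\gamma-\lambda)^{-1}(V-\lambda)u,\qquad
\ang{(\Lambda(\lambda)-\Lambda)f,g}=\int_\Omega(V-\lambda)(K_\gamma^\lambda f)\,v\,dx .
\]
So $\Lambda(\lambda)-\Lambda$ is bounded in $H^0$.

\begin{theorem}\label{T6.1}
Let $0<\alpha\le1$ and $\lambda\in\varrho(A_\gamma)$. The operator $\Lambda(\lambda)-(-\Delta_\Sigma)^{1/2}$ extends to a bounded operator from $H^{1-\alpha}(\Sigma)$ to $L_2(\Sigma)$ if and only if $\Omega$ is $C^{1,\alpha}$.
\end{theorem}

\begin{proof}
We may replace $\Lambda(\lambda)$ by $\Lambda$. Assume first that the operator is bounded. For a harmonic null-solution $u$ with trace $f$,
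\[
|h(u)|=|\ang{(\Lambda-S)f,(\Lambda+S)f}|\le C\|f\|_{1-\alpha}\|f\|_1\le C\|f\|_0^\alpha\|f\|_1^{2-\alpha}.
\]
By \eqref{3.5}, this gives \eqref{3.6} with $\omega(d)=Cd^\alpha$, and Theorem \ref{T5.1} applies.

Conversely, let $\Omega$ be $C^{1,\alpha}$, and set $s=1-\frac\alpha2$. For $f,g\in H^1$, define
\[
h(f,g)=\ang{\Lambda f,\Lambda g}-\ang{Sf,Sg}.
\]
The polarised form of \eqref{3.3} holds for the harmonic extensions $u,v$ of $f,g$. This is seen by exhausting $\Omega$ from inside and using the maximal function bound. Since $s-\frac12=\frac{1-\alpha}2<\frac12$, Hardy's inequality \cite[Section 1.4.4]{Gr85} gives
\[
\|\delta^{(\alpha-1)/2}\nabla u\|_{L_2(\Omega)}\le C\|u\|_{H^{s+1/2}(\Omega)}\le C\|f\|_s .
\]
Hence $|h(f,g)|\le C\|f\|_s\|g\|_s$.

The operators $\Lambda_1=(1+\Lambda^2)^{1/2}$ and $S_1=(1+S^2)^{1/2}$ differ from $\Lambda$ and $S$ by bounded operators, and they define the same form $h$. Let $f_t=e^{-tS_1}f$ and $g_t=e^{-t\Lambda_1}g$. The function $\ang{f_t,\Lambda_1g_t}-\ang{S_1f_t,g_t}$ has the derivative $-h(f_t,g_t)$. So by the Cauchy--Schwarz inequality and the spectral theorem,
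\begin{align*}
|\ang{(\Lambda_1-S_1)f,g}|&=\Bigl|\int_0^\infty h(f_t,g_t)\,dt\Bigr|\\
&\le C\Bigl(\int_0^\infty t^{\alpha-1}\|S_1^sf_t\|_0^2\,dt\Bigr)^{\frac12}\Bigl(\int_0^\infty t^{1-\alpha}\|\Lambda_1^sg_t\|_0^2\,dt\Bigr)^{\frac12}\\
&=C'\|S_1^{1-\alpha}f\|_0\,\|g\|_0 .\qedhere
\end{align*}
\end{proof}

Now let $C_0$ be a bounded operator in $L_2(\Sigma)$, and let $\widetilde A$ be the variational realisation of $-\Delta+V$ with the Neumann-type condition $\partial_\nu u+C_0(u|_\Sigma)=0$. For $\lambda\in\varrho(\widetilde A)\cap\varrho(A_\gamma)$, the Kre\u\i{}n resolvent formula reads
\[
(\widetilde A-\lambda)^{-1}=(A_\gamma-\lambda)^{-1}-K_\gamma^\lambda M(\lambda)(K_\gamma^{\prime\bar\lambda})^*,\qquad M(\lambda)=-(C_0+\Lambda(\lambda))^{-1},
\]
where the prime refers to the formal adjoint; cf.\ \cite{G08,BE15}. The operator $C_0+\Lambda(\lambda)$ is an injective, bounded perturbation of $\Lambda$, so it is an isomorphism from $H^1$ to $H^0$, and so is its adjoint. By duality and interpolation it is an isomorphism from $H^{1-\alpha}$ to $H^{-\alpha}$. Since
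\[
M(\lambda)+(1+S)^{-1}=(1+S)^{-1}\bigl(C_0+\Lambda(\lambda)-1-S\bigr)(C_0+\Lambda(\lambda))^{-1},
\]
we have obtained:

\begin{corollary}\label{C6.2}
Let $0<\alpha\le1$. The operator $M(\lambda)+\bigl(1+(-\Delta_\Sigma)^{1/2}\bigr)^{-1}$ extends to a bounded operator from $H^{-\alpha}(\Sigma)$ to $H^1(\Sigma)$ if and only if $\Omega$ is $C^{1,\alpha}$.
\end{corollary}

One might hope to recover a classical calculus on a rough boundary by choosing better coordinates on it. The last theorem excludes this. Let $A=-\dv a(x)\nabla$, with complex $a$ as in Section \ref{S3}. Let $P:H^{1/2}\to H^{-1/2}$ be its Dirichlet-to-Neumann operator, $u|_\Sigma\mapsto\nu_Au$, where functions are identified with functionals by means of $\sigma$.

\begin{theorem}\label{T6.3}
Let $\Sigma_0$ be a closed $C^\infty$ manifold and $\kappa:\Sigma_0\to\Sigma$ a bi-Lipschitz homeomorphism. Assume that $P$, carried over to functions on $\Sigma_0$ by $\kappa$, agrees on $C^\infty(\Sigma_0)$ with a classical $\psi$do of order $1$. Then $\kappa$ is a $C^\infty$ embedding, so $\Omega$ is $C^\infty$.
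\end{theorem}

\begin{proof}
We regard $\nu$, $a$, $q$ and $P$ as objects on $\Sigma_0$, and write $\kappa^*\sigma=\rho\,dz$ in local coordinates. Let $p$ be the principal symbol of $P$. By continuity, $P$ agrees with the $\psi$do on all of $H^1$.

$1^\circ$ \emph{The symbol.} Almost every point, say $z=0$, has these properties: $\kappa$ is differentiable there, $\Sigma$ has a tangent plane at $x_0=\kappa(0)$, and $0$ is a Lebesgue point of $\nu$ whose value $\nu_0$ is the exterior normal to that plane. Let $u=u_{y,c}$, with $y=x_0+r\nu_0$ and $c\ne0$ tangential. Put
\[
v=k(x_0)\,\partial_c\Gamma_{a(x_0)}(\cdot-\nu_0),\qquad f=v\circ d\kappa(0).
\]
By \eqref{3.4}, as $r\to0$,
\[
r^{n-1}u(\kappa(rz))\to f(z),\qquad r^n(\nu_Au)(\kappa(rz))\to\nu_0\cdot a(x_0)\nabla v(d\kappa(0)z).
\]
The first convergence is dominated by $C\ang z^{1-n}$, hence takes place in $L_2$. The second is in $L_{1,\mathrm{loc}}$. The rescaled transposes of $P$, applied to a test function, converge in $L_2$ to the multiplier with symbol $p(0,-\xi)$ applied to it. So the second limit equals $p(0,D)f$.

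On the other hand, a Fourier transformation along the tangent plane shows that the second limit is $q(D,D)^{1/2}f$, with the root of positive real part. It also shows that $\hat f(\xi)\ne0$ for $c\cdot\xi\ne0$. Thus $p=q(\xi,\xi)^{1/2}$ a.e. It follows that $p$ is even and elliptic, and that the coefficients $q^{ij}(z)$ agree a.e.\ with smooth functions.

$2^\circ$ \emph{$\Omega$ is $C^{1,1}$.} We have $\int(Pf)\rho\,dz=0$ for all $f$, that is, $P^t\rho=0$. By ellipticity $\rho$ is smooth, and it is positive since $\kappa$ is bi-Lipschitz. For a null-solution $u$ with trace $f$,
\[
h(u)=\Bigl\langle\Bigl(P^t\rho P+\sum\partial_i\rho q^{ij}\partial_j\Bigr)f,f\Bigr\rangle .
\]
The second-order symbols cancel, so $|h(u)|\le C\|f\|_1\|f\|_0$. By \eqref{3.5} and Theorem \ref{T5.1}, $\Omega$ is $C^{1,1}$. Thus $\kappa$ and $\nu$ are both Lipschitz on $\Sigma_0$.

$3^\circ$ \emph{Higher regularity.} Let $C_*^s$ denote the H\"older--Zygmund spaces. We use the following consequence of Bony's paradifferential calculus, see \cite[Chapter 3]{T91}: if $T$ is a $\psi$do of order $0$ and $s>\frac12$, then
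\begin{equation}\label{6.1}
b\,Tw-T(bw)\in C_*^{s-1/2}\qquad\text{for }b\in C_*^s,\ w\in C_*^{s-1}.
\end{equation}
Assume that $\kappa,\nu\in C_*^s$ for some $s>\frac12$. We shall show that $\kappa\in C_*^{s+3/2}$. Then $\nu\in C_*^{s+1/2}$, and the theorem follows by induction from $s=\frac34$.

Fix $x_0\in\Sigma$. The Hessian of $\Gamma_a$ is invertible, with determinant $(1-n)Q^{-n^2/2}/\det a$. By \eqref{3.4} and the corkscrew condition, there is thus a vector $U=(u_1,\dots,u_n)$ of dipoles with $DU(x_0)$ invertible. Set $F=U\circ\kappa$ and $J=(DU\,a)\circ\kappa$. Then $PF=J\nu\in C_*^s$, so $F\in C_*^{s+1}$. As $U$ has a smooth left inverse near $x_0$, and $x_0$ is arbitrary, $\kappa\in C_*^{s+1}$.

Work near $\kappa^{-1}(x_0)$, and put $b=(J^{-1})^T\nu\in C^s_*$. Since $\nu\cdot\partial_i\nu=0$,
\[
b\cdot\partial_iPF=b\cdot(\partial_iJ)\nu\in C_*^s .
\]
Let $T$ be $\partial_j$ composed with a parametrix of $P$. Then $\partial_j\partial_i-T\partial_iP$ has order $1$, and \eqref{6.1} gives $b\cdot\partial_i\partial_jF\in C_*^{s-1/2}$. By the chain rule, this means that
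\begin{equation}\label{6.2}
a^{-1}\nu\cdot\partial_i\partial_j\kappa\in C_*^{s-1/2}.
\end{equation}

Next let $G_{ij}=a^{-1}\partial_i\kappa\cdot\partial_j\kappa$. Block inversion of $a$ in a frame adapted to $\Sigma$ gives
\[
(q^{ij})=(a\nu\cdot\nu)\,G^{-1},\qquad\det(q^{ij})=(a\nu\cdot\nu)^{n-2}\rho^{-2}\det a .
\]
Here $q^{ij}$ and $\rho$ are smooth, $\det a\in C_*^{s+1}$, and $a\nu\cdot\nu$ is continuous and nonzero. As $n\ge3$, it follows that $a\nu\cdot\nu$ and $G$ are in $C_*^{s+1}$. Christoffel's formula now yields
\begin{equation}\label{6.3}
a^{-1}\partial_k\kappa\cdot\partial_i\partial_j\kappa\in C_*^s .
\end{equation}
The vectors $a^{-1}\partial_k\kappa$ and $a^{-1}\nu$ form a basis of $\C^n$ with entries in $C_*^s$. So \eqref{6.2} and \eqref{6.3} give $\partial_i\partial_j\kappa\in C_*^{s-1/2}$, as was to be shown.
\end{proof}

\bigskip
\noindent{\bf AMS Subject Classification: 35J25, 35R35, 35S05, 28A75, 47A10.}

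\end{document}
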